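# Extrapolation of Markov Convexity and Spaces of Metric Valued Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a Markov $p$-convex metric space is Markov $q$-convex for every $q>p$, with the optimal dependence between the constants. In a quasiconvex space, Markov $p$-convexity does not depend on the moment in which it is measured and is decided by chains of bounded speed. This is applied to function spaces: if a geodesic space $M$ is Markov $p$-convex and $1<r<\infty$, then $L_r(M)$ and the Wasserstein space $\mathcal P_r(M)$ are Markov $\max\{p,r\}$-convex. For general metric spaces this fails. There is a Markov $2$-convex space $M$ such that $L_r(M)$, $1<r<2$, is not Markov convex for any exponent.

## 1. Introduction

The Ribe program looks for metric formulations of the local properties of Banach spaces, and then asks how much of the linear theory remains true for metric spaces (see [Nao]). For uniform convexity the first task has been completed. Bourgain [Bou] characterized super-reflexivity by means of trees, and Lee, Naor and Peres [LNP] introduced the following quantitative invariant. A metric space $M$ is *Markov $p$-convex* if there is a constant $\Pi$ such that for every Markov chain $(X_t)_{t\in\mathbb Z}$ on a countable state space and every mapping $f$ from the state space into $M$,

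$$
\sum_{k=0}^\infty\sum_{t\in\mathbb Z}\frac{\mathbb E\, d\big(f(X_t),f(\tilde X_t(t-2^k))\big)^p}{2^{kp}}\le \Pi^p\sum_{t\in\mathbb Z}\mathbb E\, d\big(f(X_{t-1}),f(X_t)\big)^p. \tag{1.1}
$$

Here $\tilde X(s)$ agrees with $X$ up to time $s$ and runs independently afterwards. The least such $\Pi$ is denoted by $\Pi_p(M)$. A Banach space is Markov $p$-convex exactly when it has an equivalent norm with modulus of convexity of power type $p$. One implication is in [LNP] and the other is due to Mendel and Naor [MN].

This paper is concerned with the second task. Three facts are used constantly in the linear theory. Convexity of power type $p$ implies convexity of power type $q$ for $q>p$. The martingale inequalities which express it do not depend on the moment in which they are written [Pis]. Finally, if $X$ has power type $p$ and $1<r<\infty$, then $L_r(X)$ has power type $\max\{p,r\}$ [Fig]. All three make sense for Markov convexity. As far as we know, none of them has been decided for general metric spaces. The results of this kind outside the linear category concern particular spaces, notably the Heisenberg group [Li] and Carnot groups [Gar].

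Even the first statement is not a formal consequence of (1.1), because $p$ plays two roles there. It measures how widely two branches of the chain diverge, and it is also the moment of the speed. For martingales the two roles are separated by splitting the increments into a small part and a large part. No such splitting is available in a metric space.

We settle all three questions. In section 2 we prove (Theorem 2.5) that every metric space satisfies

$$
\Pi_q(M)\le C\,\Pi_p(M)^{p/q},\qquad p<q,
$$

where one may take $C=16$ when $q\ge2$. The power $p/q$ cannot be lowered. The proof compares the speed of the chain on consecutive scales. A convexity argument shows that the speed seldom increases abruptly, and when it does not, it can be treated as known in advance.

Call $M$ *quasiconvex* if for some $\kappa$ every two points $x,y$ are joined by a curve of length at most $\kappa\, d(x,y)$. For such spaces the moment can be lowered as well as raised (Theorem 2.7). Moreover, Markov $p$-convexity can be tested on chains of bounded speed, with the right side of (1.1) replaced by the corresponding supremum bound.

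Section 3 contains the applications to function spaces. If $M$ is Markov $p$-convex, then $L_r(M)$ and the Wasserstein space $\mathcal P_r(M)$ are Markov $r$-convex for $r\ge p$. If $M$ is also quasiconvex, they are Markov $p$-convex for $1<r<p$ (Theorem 3.3). For example, the quadratic Wasserstein space over the Heisenberg group is Markov $q$-convex exactly when $q\ge4$.

In section 4 we show that the second and third linear facts fail without quasiconvexity, and that the failure is not a matter of a slightly worse exponent. For each $p\ge2$ there is a countable Markov $p$-convex space $M$ such that, for $r<p$, the space $L_r(M)$ is not Markov $q$-convex for any $q$. This bears on *Lipschitz quotients* in the sense of [Gro] and [BJLPS]. By [MN], every Lipschitz quotient of a subset of a super-reflexive Banach space is Markov convex. Our example shows that the converse is false.

The stopping time arguments below are modelled on the extrapolation method of Burkholder and Gundy [BG] and on the usual proof of Carleson's embedding theorem. For general information on Markov convexity the reader may consult [LNP] and [MN].

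## 2. Changing the exponent and the moment

We first put (1.1) in a form which is convenient for stopping times.

**Definition 2.1.** A *walk* in $M$ is a sequence $(x_t)_{t\in\mathbb Z}$ of $M$-valued random variables on a finite probability space $(\Omega,P)$, adapted to an increasing sequence of algebras $(\mathcal F_t)$, whose *steps* $\xi_t=d(x_{t-1},x_t)$ vanish for all but finitely many $t$. For integers $k\ge0$ and $s$, the *fork* $(k,s)$ is the random pair $(\omega,\tilde\omega)$ obtained by choosing an atom of $\mathcal F_s$ according to $P$ and then two conditionally independent points of this atom. Its *opening* is

$$
\beta_{k,s}=2^{-k}\,d\big(x_{s+2^k}(\omega),\,x_{s+2^k}(\tilde\omega)\big).
$$

A tilde will denote evaluation at $\tilde\omega$. Each of $\omega,\tilde\omega$ has distribution $P$, and an $\mathcal F_s$-measurable variable has the same value at both.

The number $\Pi_p(M)^p$ is the best constant $K$ for which all walks satisfy

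$$
\sum_{k,s}\mathbb E\,\beta_{k,s}^p\le K\sum_t\mathbb E\,\xi_t^p. \tag{2.1}
$$

Indeed, a walk is a function of the Markov chain whose state at time $t$ consists of $t$ and the current atom of $\mathcal F_t$. Conversely, given a chain, freeze it outside a finite time interval and also as soon as it is about to leave a finite set of states. This gives a walk with no larger steps, and (1.1) follows from (2.1) by Fatou's lemma. Fatou's lemma also shows that $\Pi_p$ does not change on passing to a dense subset.

Suppose $M$ has two points, and consider the walk which at time $1$ moves from one to the other with probability $1/2$. It shows that $\Pi_p(M)\ge1$, and that $\Pi_p(M)=\infty$ for $p\le1$. We therefore assume throughout that $M$ has at least two points and that $p>1$.

We use the following averages of the steps:

$$
a_j(t)=\frac1j\sum_{t-j<u\le t}\xi_u,\qquad \ell_k(t)=a_{2^k}(t),\qquad m_k(t)=\sup_{j\ge2^k}a_j(t),\qquad \xi^*(t)=m_0(t).
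$$

The maximal theorem of Hardy and Littlewood [HL] says that

$$
\sum_t\xi^*(t)^r\le\Big(\frac r{r-1}\Big)^r\sum_t\xi_t^r,\qquad 1<r<\infty. \tag{2.2}
$$

If $j\ge 2^k$ and $s<t\le s+2^k$, the interval $(s-j,t]$ has length at most $2j$. Hence

$$
\ell_k(s)\le m_k(s)\le2m_k(t)\le2\xi^*(t),\qquad s<t\le s+2^k. \tag{2.3}
$$

Splitting an interval which ends at $s+2^k$ at the point $s$ gives

$$
m_k(s+2^k)\le m_k(s)+\ell_k(s+2^k). \tag{2.4}
$$

To the fork $(k,s)$, with $t=s+2^k$, we attach two measures of speed:

$$
v_{k,s}=\max\{\ell_k(t),\tilde\ell_k(t)\},\qquad \Lambda_{k,s}=\max\{m_k(t),\tilde m_k(t)\}.
$$

By the triangle inequality, (2.3) and (2.4),

$$
\beta_{k,s}\le2v_{k,s}\le2\Lambda_{k,s},\qquad \tfrac12m_k(s)\le\Lambda_{k,s}\le m_k(s)+v_{k,s}. \tag{2.5}
$$

We drop the indices $k,s$ when no confusion can result.

**Definition 2.2.** Let $1<p,r<\infty$. The space $M$ is *Markov $(p,r)$-convex with constant $K$* if every walk in $M$ satisfies

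$$
\sum_{k,s}\mathbb E\,\beta^p\Lambda^{r-p}\le K\sum_t\mathbb E\,\xi_t^r.
$$

The integrand is understood to be $0$ when $\Lambda=0$.

The integrand equals $(\beta/\Lambda)^p\Lambda^r$. Thus $p$ refers to the angle of the fork and $r$ to the speed. The case $r=p$ is Markov $p$-convexity.

Call the fork $(k,s)$ *abrupt* when $v_{k,s}>2\ell_k(s)$, that is, when one of its branches is more than twice as fast as the preceding stretch of the same duration. Abrupt forks are harmless in every metric space. The proof is a scalar form of the telescoping in [MN, Proposition 2.1].

**Lemma 2.3.** *Let $q>1$ and $c_q=\frac12(1+2^{-q})-(3/4)^q$. Every walk satisfies*

$$
\sum_{k,s}\mathbb E\big[v^q\,\mathbf 1_{\mathrm{abrupt}}\big]\le \frac2{c_q}\sum_t\mathbb E\,\xi_t^q.
$$

*Proof.* Put $J(a,b)=\frac12(a^q+b^q)-\big(\frac{a+b}2\big)^q$, which is nonnegative for $a,b\ge0$. It decreases in $b$ on $[0,a]$, so $J(a,b)\ge c_qa^q$ when $a\ge2b$, and $c_q=J(1,\frac12)>0$. Since $\ell_{k+1}(s+2^k)$ is the mean of $\ell_k(s+2^k)$ and $\ell_k(s)$,

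$$
\sum_sJ\big(\ell_k(s+2^k),\ell_k(s)\big)=\sum_t\ell_k(t)^q-\sum_t\ell_{k+1}(t)^q.
$$

Summing over $k$ we get, at every point of $\Omega$,

$$
\sum_{k,s}\ell_k(s+2^k)^q\,\mathbf 1\big[\ell_k(s+2^k)>2\ell_k(s)\big]\le c_q^{-1}\sum_t\xi_t^q.
$$

Take expectations and apply the result to each of the two branches. ∎

The next lemma allows us to insert into the inequality any weights which are known at the time of forking.

**Lemma 2.4.** *Let $M$ be Markov $(p,r)$-convex with constant $K$, where $r\le p$. Given a walk and nonnegative $\mathcal F_s$-measurable variables $g_{k,s}$, put*

$$
G(t)=\sup\{g_{k,s}: s<t\le s+2^k\}.
$$

*Then*

$$
\sum_{k,s}\mathbb E\,g_{k,s}\,\beta^p\Lambda^{r-p}\le K\sum_t\mathbb E\,G(t)\,\xi_t^r.
$$

*Proof.* By integrating over level sets and by monotone convergence, we may assume that $g_{k,s}$ is the indicator of an event $A_{k,s}\in\mathcal F_s$ and that only finitely many of these events are nonempty. Then $G$ is the indicator of the random set of integers

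$$
U(\omega)=\bigcup\big\{(s,s+2^k]:\ \omega\in A_{k,s}\big\}. \tag{2.6}
$$

The event $\{t\in U\}$ belongs to $\mathcal F_{t-1}$.

For an integer $a$, let $B_a\in\mathcal F_a$ be the event that $a\notin U$ and $a+1\in U$. On $B_a$ let $b$ be the largest integer with $(a,b]\subset U$. This is a stopping time. Therefore

$$
y_t=x_{\min\{\max\{t,a\},\,b\}}
$$

is a walk on $B_a$, with the normalized probability and the algebras $\mathcal F_{\max\{t,a\}}$. Its steps are $\xi_t\mathbf 1_{(a,b]}(t)$.

Fix $k$ and $s$. The event $A_{k,s}$ is the disjoint union, over $a\le s$, of the events $A_{k,s}\cap B_a\cap\{b>s\}$, each of which belongs to $\mathcal F_s$. On such an event $b\ge s+2^k$, both at $\omega$ and at $\tilde\omega$. So there the fork $(k,s)$ of $y$ has the same opening as that of $x$, and its value of $\Lambda$ is no larger. Since $r\le p$, its value of $\beta^p\Lambda^{r-p}$ is no smaller.

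Apply the hypothesis to $y$, multiply by $P(B_a)$ and sum over $a$. The intervals $(a,b]$ partition $U$, so the right sides add up to $K\sum_t\mathbb E\,\mathbf 1_U(t)\xi_t^r$. ∎

**Theorem 2.5.** *Let $1<p<q<\infty$. Every Markov $p$-convex metric space $M$ is Markov $q$-convex, and*

$$
\Pi_q(M)\le C\,\Pi_p(M)^{p/q},
$$

*where $C$ depends only on $q$. If $q\ge2$, one may take $C=16$.*

*Proof.* For a fork which is not abrupt, (2.5) gives $\beta\le4\ell_k(s)$. Hence every fork satisfies

$$
\beta^q\le\big(4\ell_k(s)\big)^{q-p}\beta^p+2^qv^q\,\mathbf 1_{\mathrm{abrupt}}.
$$

We estimate the first term by Lemma 2.4, with $r=p$ and $g_{k,s}=(4\ell_k(s))^{q-p}$. By (2.3), $G(t)\le(8\xi^*(t))^{q-p}$. Hölder's inequality and (2.2) give

$$
\sum_t\mathbb E\,G(t)\xi_t^p\le\Big(\frac{8q}{q-1}\Big)^{q-p}\sum_t\mathbb E\,\xi_t^q.
$$

The second term is estimated by Lemma 2.3. Altogether,

$$
\Pi_q(M)^q\le\Big(\frac{8q}{q-1}\Big)^{q-p}\Pi_p(M)^p+\frac{2^{q+1}}{c_q}.
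$$

Since $\Pi_p(M)\ge1$, the first assertion follows. Differentiation shows that $c_q$ increases with $q$, and $c_2=1/16$. So for $q\ge2$ the right side is at most $(16^{q-1}+2^{q+5})\Pi_p(M)^p\le16^q\Pi_p(M)^p$. ∎

Thus the exponents for which a given space is Markov convex form a half-line, if there are any. The power $p/q$ is best possible for $2\le p<q$. Indeed, for each fixed $p\ge2$, the binary tree of depth $n$ has $\Pi_p$ of order $(\log n)^{1/p}$. The lower bound is in [LNP], and the upper bound follows from the embeddings into $\ell_p$ in [Bou] and [Mat].

We turn to the moment. Say that $M$ satisfies the *bounded speed inequality* with exponent $p$ and constant $A$ if, for every $\mu>0$, every $N\ge1$ and every walk whose steps are all at most $\mu$,

$$
\sum_{0\le s<s+2^k\le N}\mathbb E\,\beta_{k,s}^p\le A\mu^pN. \tag{2.7}
$$

This inequality has its own version of Lemma 2.4.

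**Lemma 2.6.** *Assume (2.7). Consider a walk whose steps are at most $\mu$, events $A_{k,s}\in\mathcal F_s$, and the set $U$ defined by (2.6). Then*

$$
\sum_{k,s}\mathbb E\,\mathbf 1_{A_{k,s}}\beta_{k,s}^p\le6A\mu^p\,\mathbb E|U|.
$$

*Proof.* We may assume that only finitely many of the events are nonempty. Let $n(s)$ be the largest $2^k$ for which $A_{k,s}$ occurs, and let $n(s)=0$ if there is none. Go through the integers in increasing order. Select $s$ if $n(s)>0$ and $(s,s+n(s)]$ is not contained in $(a,a+3n(a)]$ for any previously selected $a$. Both $n(s)$ and the decision to select $s$ are $\mathcal F_s$-measurable.

Whenever $A_{k,s}$ occurs, $(s,s+2^k]$ lies in $(a,a+3n(a)]$ for some selected $a$. Apply (2.7) on the latter interval, conditionally on each atom of $\mathcal F_a$ on which $a$ is selected. We find that the sum to be estimated is at most

$$
3A\mu^p\,\mathbb E\sum_{a\text{ selected}}n(a).
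$$

Let $a<a'$ be consecutive selected integers. Then $a'+n(a')>a+3n(a)$, so the right endpoints $a+n(a)$ increase. If $a'<a+n(a)$, it also follows that $n(a')>2n(a)$. In any case, at least half of $(a',a'+n(a')]$ lies to the right of $a+n(a)$. These parts are disjoint subsets of $U$, and hence $\sum n(a)\le2|U|$. ∎

**Theorem 2.7.** *The following are equivalent for a quasiconvex metric space $M$ and $1<p<\infty$.*

*(i) $M$ is Markov $p$-convex.*

*(ii) $M$ is Markov $(p,r)$-convex for some $1<r<\infty$.*

*(iii) $M$ satisfies the bounded speed inequality with exponent $p$.*

*(iv) $M$ is Markov $(p,r)$-convex for every $1<r<\infty$.*

*Proof.* The implications (iv) $\Rightarrow$ (i) $\Rightarrow$ (ii) are obvious.

Assume (ii), with constant $K$. In proving (2.7) we may condition on an atom of $\mathcal F_0$, freeze the walk after time $N$, and suppose that the largest step which occurs in $(0,N]$ is exactly $\mu>0$. Some point of $M$ is then at distance at least $\mu/2$ from $x_0$. Since $M$ is connected, there is a point $z$ at distance exactly $\mu/2$.

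Replace the past of the walk by $2N$ deterministic steps back and forth between $x_0$ and $z$. Every fork which appears in (2.7) now has $\mu/3\le\Lambda\le\mu$. The new walk has at most $3N$ nonzero steps, so

$$
\sum_{0\le s<s+2^k\le N}\mathbb E\,\beta^p\le3^r\mu^{p-r}\sum_{k,s}\mathbb E\,\beta^p\Lambda^{r-p}\le3^{r+1}K\mu^pN.
$$

This proves (iii).

Now assume (iii), fix $1<r<\infty$, and let $(x_t)$ be an arbitrary walk. Call a fork *regular* when $v_{k,s}\le2m_k(s)$. A fork which is not regular is abrupt, and by (2.5) it satisfies

$$
\beta^p\Lambda^{r-p}\le2^p\Lambda^r\le2^p(3/2)^rv^r.
$$

These forks are taken care of by Lemma 2.3.

To handle the regular forks we follow $x$ by a walk of bounded speed, using the rising sun construction of F. Riesz. Let $\kappa$ be the constant of quasiconvexity and choose once and for all, for each ordered pair of points of $M$, a curve as in the definition. Put $L_t=\sum_{u\le t}\xi_u$. Joining the curves which correspond to the successive steps, we get a random $\kappa$-Lipschitz path $\gamma$ with $\gamma(L_t)=x_t$. Its restriction to $[0,L_t]$ is $\mathcal F_t$-measurable.

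Given $\mu>0$, define

$$
Q_t=\max_{j\ge0}\sum_{t-j<u\le t}(\xi_u-\mu),\qquad y_t=\gamma(L_t-Q_t).
$$

We have $Q_t=(Q_{t-1}+\xi_t-\mu)^+$, so the increments of $L_t-Q_t$ lie in $[0,\mu]$. Thus $y$ is a walk with steps at most $\kappa\mu$, and $d(x_t,y_t)\le\kappa Q_t$. Moreover,

$$
Q_t>0\iff\xi^*(t)>\mu,\qquad\qquad m_k(t)\le\mu\ \Longrightarrow\ Q_t\le2^k\mu. \tag{2.8}
$$

For the last implication, note that the sums with $j\ge2^k$ in the definition of $Q_t$ are nonpositive, while the others are at most $2^k\ell_k(t)$.

Let $A_{k,s}=\{\mu/6<m_k(s)\le\mu/3\}$. By (2.3), the associated set $U$ is contained in

$$
V_\mu=\{t:\xi^*(t)>\mu/12\}.
$$

By (2.5), a regular fork on $A_{k,s}$ has $\mu/12<\Lambda\le\mu$. Writing $\beta'$ for the openings of $y$, and $t=s+2^k$, we get for such a fork

$$
\beta\le\beta'+\kappa2^{-k}(Q_t+\tilde Q_t),\qquad Q_t,\tilde Q_t\le2^k\mu.
$$

The terms $\beta'$ are controlled by Lemma 2.6. For the others we sum a geometric series and use (2.8):

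$$
\sum_k(2^{-k}Q_t)^p\,\mathbf 1[Q_t\le2^k\mu]\le2\mu^p\,\mathbf 1[Q_t>0]\le2\mu^p\,\mathbf 1_{V_\mu}(t).
$$

It follows that

$$
\sum_{k,s}\mathbb E\,\mathbf 1_{A_{k,s}}\mathbf 1_{\mathrm{regular}}\,\beta^p\Lambda^{r-p}\le12^p\,3^{p-1}\kappa^p(6A+4)\,\mu^r\,\mathbb E|V_\mu|.
$$

Finally, let $\mu$ run through the integral powers of $2$. The events $A_{k,s}$ then partition $\{m_k(s)>0\}$, and a regular fork with $m_k(s)=0$ has opening zero. Since

$$
\sum_\mu\mu^r|V_\mu|\le2\sum_t\big(12\,\xi^*(t)\big)^r,
$$

an application of (2.2) gives (iv). ∎

One consequence is the inequality which corresponds to martingale cotype $p$ written in $L_r$.

**Corollary 2.8.** *If $M$ is quasiconvex and Markov $p$-convex and $1<r\le p$, then there is a constant $C$ such that every walk in $M$ satisfies*

$$
\Big(\sum_k\Big(\sum_s\mathbb E\,\beta_{k,s}^r\Big)^{p/r}\Big)^{1/p}\le C\Big(\sum_t\mathbb E\,\xi_t^r\Big)^{1/r}.
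$$

*Proof.* For fixed $k$, Hölder's inequality gives

$$
\Big(\sum_s\mathbb E\,\beta^r\Big)^{p/r}\le\Big(\sum_s\mathbb E\,\beta^p\Lambda^{r-p}\Big)\Big(\sum_s\mathbb E\,\Lambda^r\Big)^{(p-r)/r},
$$

and $\sum_s\mathbb E\,\Lambda^r\le2\sum_t\mathbb E\,\xi^*(t)^r$. Sum over $k$ and use Theorem 2.7 and (2.2). ∎

## 3. Spaces of functions and of measures

For $1\le r<\infty$, let $L_r(M)$ be the space of strongly measurable functions from $[0,1]$ to $M$ whose distance from a fixed point is $r$-integrable. Its metric is $(\int d(f,g)^r)^{1/r}$. The simple functions are dense. So $\Pi_p(L_r(M))$ is the supremum of the constants of the finite products $M^n$ with the metrics

$$
d(x,y)=\Big(\sum_{a=1}^n\nu_a\,d(x^a,y^a)^r\Big)^{1/r},\qquad\nu_a>0,\quad\sum_a\nu_a=1. \tag{3.1}
$$

When all the weights are equal we denote this product by $L_r^n(M)$. By $\mathcal P_r(M)$ we mean the space of Radon probability measures on $M$ with finite $r$-th moment, with the $r$-Wasserstein distance.

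A Lipschitz surjection $F:Z\to M$ is a *Lipschitz quotient mapping* if there is a constant $L$ such that, for all $z\in Z$ and $y\in M$, some $z'\in F^{-1}(y)$ satisfies $d(z,z')\le L\,d(F(z),y)$. We need the following result of Mendel and Naor [MN], and recall its short proof.

**Lemma 3.1.** *For such a mapping, $\Pi_p(M)\le L\,\mathrm{Lip}(F)\,\Pi_p(Z)$.*

*Proof.* Lift a walk in $M$ one step at a time, making the choice of $z'$ a fixed function of $z$ and $y$. The result is a walk in $Z$ for the same algebras. Its steps are at most $L$ times the original steps, and the original openings are at most $\mathrm{Lip}(F)$ times its openings. ∎

The next proposition holds without any connectedness assumption.

**Proposition 3.2.** *If $1<r<p$ and $M$ is Markov $(p,r)$-convex, then $L_r(M)$ is Markov $p$-convex.*

*Proof.* Consider a walk $x=(x^a)$ in the product (3.1). Each coordinate is a walk in $M$ for the same algebras. Quantities with a superscript $a$ refer to the coordinates and those without refer to $x$. For an $n$-tuple of numbers write $\|h^a\|=(\sum_a\nu_a|h^a|^r)^{1/r}$. Thus $\xi_t=\|\xi^a_t\|$ and $\beta=\|\beta^a\|$, and Minkowski's inequality gives $\|\ell_k^a(t)\|\le\ell_k(t)$.

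By Lemma 2.3 and (2.5), it is enough to estimate the forks of $x$ which are not abrupt. For such a fork, (2.4) yields

$$
\|\Lambda^a\|\le\|m_k^a(s)\|+\ell_k(s+2^k)+\tilde\ell_k(s+2^k)\le\|m_k^a(s)\|+4\ell_k(s).
$$

Denote the right side by $w_{k,s}$. It is $\mathcal F_s$-measurable. By Hölder's inequality,

$$
\beta^p\le\|\Lambda^a\|^{p-r}\sum_a\nu_a(\beta^a)^p(\Lambda^a)^{r-p}\le w_{k,s}^{\,p-r}\sum_a\nu_a(\beta^a)^p(\Lambda^a)^{r-p}.
$$

For $s<t\le s+2^k$, (2.3) shows that $w_{k,s}\le W(t)$, where

$$
W(t)=2\|(\xi^a)^*(t)\|+8\,\xi^*(t).
$$

Apply Lemma 2.4 to each coordinate, with $g_{k,s}=w_{k,s}^{\,p-r}$, and sum with the weights $\nu_a$. If $K$ is the $(p,r)$-convexity constant of $M$, we obtain

$$
\sum_{k,s}\mathbb E\,\beta^p\mathbf 1_{\text{not abrupt}}\le K\sum_t\mathbb E\,W(t)^{p-r}\xi_t^r\le K\Big(\sum_t\mathbb E\,W(t)^p\Big)^{1-r/p}\Big(\sum_t\mathbb E\,\xi_t^p\Big)^{r/p}.
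$$

The vector valued maximal theorem of Fefferman and Stein [FS], applied to step functions, says that for $1<r,p<\infty$

$$
\sum_t\|(\xi^a)^*(t)\|^p\le C_{p,r}\sum_t\|\xi_t^a\|^p,
$$

with a constant independent of $n$ and of the weights. Together with (2.2), this bounds $\sum_t\mathbb E\,W(t)^p$ by a constant multiple of $\sum_t\mathbb E\,\xi_t^p$, which completes the proof. ∎

**Theorem 3.3.** *Let $M$ be a Markov $p$-convex metric space.*

*(i) If $p\le r<\infty$, then $L_r(M)$ and $\mathcal P_r(M)$ are Markov $r$-convex.*

*(ii) If $M$ is quasiconvex and $1<r<p$, then $L_r(M)$ and $\mathcal P_r(M)$ are Markov $p$-convex.*

*Proof.* In case (i), $M$ is Markov $r$-convex by Theorem 2.5. Adding the inequalities (2.1) for the coordinates of a walk in (3.1) gives $\Pi_r(L_r(M))\le\Pi_r(M)$. In case (ii), the assertion about $L_r(M)$ follows from Theorem 2.7 and Proposition 3.2.

To pass to measures we lift to finite products, as Zolotov [Zol] does for Markov type. Consider the mapping $x\mapsto\frac1n\sum_a\delta_{x^a}$ from $L_r^n(M)$ to $\mathcal P_r(M)$. By Birkhoff's theorem, the Wasserstein distance between two measures in its range is attained by a permutation of the atoms. So this is a Lipschitz quotient mapping onto its range, with both constants at most one. The union of these ranges is dense in $\mathcal P_r(M)$, and any finite subset of the union lies in one of them. Lemma 3.1 now gives $\Pi_q(\mathcal P_r(M))\le\Pi_q(L_r(M))$ for every $q$. ∎

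Both $L_r(M)$ and $\mathcal P_r(M)$ contain $M$ isometrically. Suppose that $M$ contains an isometric line. Then they also contain, up to scaling, every finite subset of $\ell_r^n$. In $\mathcal P_r(\mathbb R)$ this is seen by moving $n$ atoms which are placed far apart. Since $\ell_r$ is not Markov $q$-convex for $q<r$ [MN], the exponent $\max\{p,r\}$ in Theorem 3.3 cannot be improved in general.

Gartland [Gar] proved that a Carnot group of step $\sigma$, with its Carnot–Carathéodory metric, is Markov $2\sigma$-convex. He also showed that no smaller exponent works if $\sigma\le3$ or if the group is free. The case of the Heisenberg group is due to Li [Li]. These groups are geodesic and contain isometric lines, so Theorems 2.5 and 3.3 give the following.

**Corollary 3.4.** *Let $\mathbb G$ be a Carnot group of step $\sigma$ and let $1<r<\infty$. Then $L_r(\mathbb G)$ and $\mathcal P_r(\mathbb G)$ are Markov $q$-convex for all $q\ge\max\{2\sigma,r\}$. If $\sigma\le3$ or $\mathbb G$ is free, they are Markov $q$-convex for no other $q$.*

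For $r\ge2\sigma$ the positive assertion can be deduced directly from [Gar]. The new range is $r<2\sigma$, which includes $r=2$ for every noncommutative $\mathbb G$.

## 4. An example related to quasiconvexity

In a space with gaps a walk may be forced to make long jumps. A rare long jump can be expensive in the $p$-th moment and cheap in every lower moment. We use this to hide, from the inequality (1.1), a branching structure of the kind introduced by Laakso [Laa].

**Theorem 4.1.** *For every $2\le p<\infty$ there is a countable Markov $p$-convex metric space $M$ such that*

$$
\sup_n\Pi_q\big(L_r^n(M)\big)=\infty\qquad\text{for all }1\le r<p\text{ and }1<q<\infty.
$$

*In particular, for $r<p$ the space $L_r(M)$ is not Markov convex for any exponent.*

*Proof.* Let $N_0=1$ and $N_i=2^{(i+9)!}$ for $i\ge1$. Let $G_i$ be the least power of $2$ with

$$
G_i^p\ge N_{i-1}^{p-1}N_i. \tag{4.1}
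$$

Then $N_{i-1}<G_i\le2N_{i-1}^{1-1/p}N_i^{1/p}$. The rapid growth of $N_i$ gives

$$
\sum_i\frac{G_i}{N_i}<\frac1{100},\qquad\qquad\sum_i\frac{G_i^r}{N_i}<\infty\quad\text{for every }r<p. \tag{4.2}
$$

Put $J_i=N_i/2+N_i\mathbb Z$ and $\rho_i(h)=\mathrm{dist}(h,J_i)$, and let

$$
H=\{h\in\mathbb Z:\ \rho_i(h)\ge G_i\text{ for all }i\ge1\}.
$$

The points of $M$ are the pairs $x=(h,\epsilon)$, where $h\in H$ and $\epsilon=(\epsilon_i)_{i\ge1}$ is a sequence of signs of which only finitely many are negative. Set $u_i(x)=\epsilon_i\rho_i(h)$ and

$$
d(x,x')=\max\Big\{|h-h'|,\ \sup_i|u_i(x)-u_i(x')|\Big\}.
$$

We always have $|u_i(x)-u_i(x')|\le N_i$. This difference is at most $|h-h'|$ if $\epsilon_i=\epsilon_i'$, and at least $2G_i$ otherwise. In particular $d$ is finite and is a metric.

We check first that $M$ is Markov $p$-convex. Given a walk $x_t=(h_t,\epsilon(t))$, define real valued walks

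$$
f_t^i=\sum_{j\le t}\big(u_i(x_j)-u_i(x_{j-1})\big)\,\mathbf 1[\xi_j>N_{i-1}].
$$

Their steps satisfy

$$
\sum_i|f_t^i-f_{t-1}^i|^p\le\sum_{i:\,N_{i-1}<\xi_t}\min\{\xi_t,N_i\}^p\le3\xi_t^p. \tag{4.3}
$$

Consider the fork $(k,s)$ and put $t=s+2^k$. Let $E_i=E_i(k,s)$ be the event that $\epsilon_i(t)\ne\tilde\epsilon_i(t)$. The steps omitted from $f^i$ change $u_i$ by at most $2^kN_{i-1}$ along each branch. Hence

$$
d(x_t,\tilde x_t)^p\le|h_t-\tilde h_t|^p+2^{p-1}\sum_i|f_t^i-\tilde f_t^i|^p+2^{p-1}\sum_i\mathbf 1_{E_i}\min\{N_i,2^{k+1}N_{i-1}\}^p. \tag{4.4}
$$

Divide by $2^{kp}$, take expectations and sum over all forks. The real line is Markov $p$-convex for $p\ge2$ [LNP]. By this and (4.3), the first two terms contribute at most a constant multiple of $\sum_t\mathbb E\,\xi_t^p$.

On $E_i$ one of the two branches changes the $i$-th sign, and therefore makes a step of length at least $G_i$. A given time belongs to $(s,s+2^k]$ for $2^k$ values of $s$, so

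$$
\sum_sP\big(E_i(k,s)\big)\le2^{k+1}\sum_tP(\xi_t\ge G_i).
$$

Splitting the next sum at $2^k=N_i/N_{i-1}$ and using (4.1), we have

$$
\sum_{k\ge0}2^{k(1-p)}\min\{N_i,2^{k+1}N_{i-1}\}^p\le(2^p+2)N_{i-1}^{p-1}N_i\le(2^p+2)G_i^p.
$$

So the last term of (4.4) contributes at most a constant multiple of

$$
\sum_t\mathbb E\sum_iG_i^p\,\mathbf 1[\xi_t\ge G_i]\le2\sum_t\mathbb E\,\xi_t^p.
$$

Thus $M$ is Markov $p$-convex.

It remains to construct walks in $L_r^n(M)$. Call an interval $(c-G_i,c+G_i)$ with $c\in J_i$ a *gap of level $i$*. Its endpoints are multiples of $N_{i-1}$, so they lie in no gap of lower level. Consequently any two gaps are disjoint or nested, and the endpoints of a maximal gap belong to $H$.

Fix $m$ and put $n=N_m$. The interval $[0,5n]$ meets no gap of level greater than $m$, and the system of gaps of level at most $m$ has period $n$. For integers $0\le\tau\le5n$ let $h(\tau)$ be the largest element of $H$ not exceeding $\tau$. Define a random sequence $z_\tau=(h(\tau),\epsilon(\tau))$ as follows. Initially all signs are positive. Whenever $h$ jumps across a maximal gap of level $i$, replace the $i$-th sign by a new independent symmetric sign. No other changes of sign are made.

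Such a jump has length $2G_i$ in $M$, and it occurs at most $n/N_i$ times among any $n$ consecutive values of $\tau$. All other steps have length at most $1$.

Take independent copies $z^0,\dots,z^{n-1}$ of this sequence and put

$$
x_t=(z^a_{t+a})_{a=0}^{n-1}\in L_r^n(M),\qquad0\le t\le4n.
$$

Freeze $x$ outside this time interval. For $0\le t\le 4n$, let $\mathcal F_t$ be generated by the $z^a_\tau$ with $\tau\le t+a$. By (4.2), every step of $x$ is at most

$$
B=\Big(1+\sum_i\frac{(2G_i)^r}{N_i}\Big)^{1/r}<\infty,
$$

a number which does not depend on $m$.

Now fix $i\le m$. Call $\tau\in[N_i,5n]$ *good* if $\rho_i(\tau)\ge N_i/4$ and $[\tau-N_i,\tau]$ meets no gap of level greater than $i$. Among any $n$ consecutive integers in this range, the proportion of good ones is at least

$$
\frac12-\sum_{j>i}\frac{2G_j+N_i}{N_j}\ge\frac14.
$$

If $\tau$ is good, then $(\tau-N_i,\tau)$ contains a maximal gap of level $i$. Also $\tau$ lies in no gap of level $i$ or higher, so $\tau-h(\tau)\le N_i/8$ and $\rho_i(h(\tau))\ge N_i/8$. Thus two versions of $z$ which fork at time $\tau-N_i$ have independent symmetric $i$-th signs at time $\tau$. With probability $1/2$ they are then at distance at least $N_i/4$.

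Apply this to the fork $(k,s)$ of $x$ with $2^k=N_i$ and $0\le s\le3n$. At least a quarter of the coordinates have expected opening at least $1/8$. Since $r\ge1$, we get $\mathbb E\,\beta_{k,s}\ge1/32$. There are at least $3nm$ such forks, as $i$ runs from $1$ to $m$. Hence (2.1) forces

$$
3nm\cdot32^{-q}\le\Pi_q\big(L_r^n(M)\big)^q\cdot4nB^q.
$$

Since $m$ is arbitrary, the theorem follows. ∎

In view of Proposition 3.2, this space is not Markov $(p,r)$-convex for any $1<r<p$. So quasiconvexity cannot be omitted from Theorem 2.7 or from Theorem 3.3(ii). On the other hand, $L_r(M)$ is Markov $r$-convex for all $r\ge p$ by Theorem 3.3(i). The change in behavior therefore takes place exactly at $r=p$.

The gaps of $M$ cannot be filled, even if we allow a worse exponent and allow passage to a quotient.

**Corollary 4.2.** *There is a Markov $2$-convex metric space which is not a Lipschitz quotient of any subset of a quasiconvex Markov convex space. In particular, it has no bi-Lipschitz embedding into a Markov convex geodesic space, and it is not a Lipschitz quotient of any subset of a super-reflexive Banach space.*

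*Proof.* Let $M$ be the space of Theorem 4.1 with $p=2$, and fix $1<r<2$. Suppose that $M$ is a Lipschitz quotient of a subset $S$ of a quasiconvex Markov $q$-convex space $Z$. By Theorem 2.5 we may assume that $q\ge2$.

Applying the quotient mapping in each coordinate, we see that $L_r^n(M)$ is a Lipschitz quotient of $L_r^n(S)$, with constants independent of $n$. By Theorem 3.3(ii) and Lemma 3.1, the numbers $\Pi_q(L_r^n(M))$ are bounded. This contradicts Theorem 4.1.

For the last assertion, recall that super-reflexive spaces are Markov convex by [Pis] and [LNP]. ∎

We do not know whether the converse of Proposition 3.2 holds for all metric spaces, that is, whether Markov $p$-convexity of $L_r(M)$, $1<r<p$, always implies Markov $(p,r)$-convexity of $M$. For quasiconvex spaces it does, by Theorem 2.7.
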